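\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\fa}{\mathfrak a}
\newcommand{\lar}{\longrightarrow}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\title{Explicit Generators of the Differential Module of Abelian Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cho and Nakayashiki resolved the affine ring of the complement of a non-singular
theta divisor as a module over the invariant differential operators. Their
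resolution leaves $g!-\frac1{g+1}\binom{2g}{g}$ generators undetermined. We
determine them in every dimension $g$. For a general period matrix they are
multilinear Hirota derivatives of the theta function of order at most $2g$,
indexed by an explicit set of permutations. A second family, which contains one
auxiliary vector, covers every non-singular theta divisor. We obtain linear bases
of the abelian functions of each pole order in terms of logarithmic derivatives of
the theta function.
\end{abstract}

\section{Introduction}
Let $(J,\Theta)$ be a principally polarized abelian variety of dimension $g\ge2$,
$\theta(z)$ its Riemann theta function and $A$ the ring of meromorphic functions on
$J$ which are holomorphic outside $\Theta$. The ring
$\cD=\C[\partial_1,\dots,\partial_g]$ of invariant differential operators acts on
$A$. For an elliptic curve the functions $1$ and $\wp$ generate $A$ over $\cD$, and
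$1,\wp,\wp',\dots$ is a basis adapted to the order of poles. Our purpose is to write
down such generators and such a basis in arbitrary dimension.

For non-singular $\Theta$, Cho and Nakayashiki \cite{CN} constructed a $\cD$-free
resolution of $A$, starting from a complex of Nakayashiki and Smirnov \cite{NS}.
Its generators are of two kinds. The first kind consists of the minors of the
matrix $(\partial_i\partial_j\log\theta)$. They span a space of dimension $c_{g+1}$,
where $c_g=\frac1{g+1}\binom{2g}g$ is the Catalan number. The second kind is a basis
of an unspecified complement $U$ of dimension $g!-c_g$. Thus $1,10,78,588,\dots$
generators are left open for $g=3,4,5,6,\dots$, and for large $g$ these are almost
all of them. In \cite{CN} the missing generator is identified only for a family of
Jacobians of genus three.

The later explicit results known to us concern Jacobians of particular curves.
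Nakayashiki \cite{N} settled the hyperelliptic case of genus three, where $\Theta$
has a node. Bases for low pole orders on curves of small genus were computed in
\cite{EE,EEO,E}. Multilinear Hirota operators were used to build abelian functions
by England and Athorne \cite{EA}. No Jacobian of genus $g\ge4$ has a non-singular
theta divisor, and we know of no earlier basis of $U$ in these dimensions.

We define $g!-c_g$ functions of the form
\[
\theta(z)^{-n}\prod_i D_i^{a_ib_i}\bigl(D_i^{a_ib_i}+1\bigr)\,
\theta(z^{(0)})\cdots\theta(z^{(n-1)})\Big|_{z^{(a)}=z},
\qquad
D_i^{ab}=\frac{\partial}{\partial z^{(b)}_i}-\frac{\partial}{\partial z^{(a)}_i},
\]
where $i$ runs over a subset of $\{1,\dots,g\}$ and the pairs $(a_i,b_i)$ are read
off from a permutation. They are universal polynomials with integer coefficients in
the logarithmic derivatives of $\theta$. The main result, Theorem \ref{main}, says
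that they form a basis of $U$ for all period matrices outside a proper analytic
subset of the Siegel space. All maps in the resolution are then explicit, and we
get a basis of $A$ adapted to the pole order (Corollary \ref{basis}).

Already for $g=3$ the exceptional subset contains period matrices with
non-singular $\Theta$. Theorem \ref{all} therefore gives a second basis, valid for
every non-singular $\Theta$. It is easier to establish, but it involves derivatives
of higher order and a general vector $v\in\C^g$. Singular theta divisors are not
treated here.

To prove Theorem \ref{main} we let $J$ degenerate totally, in the manner of Mumford
\cite{M2}. This turns the question into one about the homology algebra of Losev and
Manin \cite{LM}, which is built from the permutohedral varieties. We answer it by
an induction based on the orthogonal decomposition of Braden, Huh, Matherne,
Proudfoot and Wang \cite{BHMPW}. A numerical relation between theta divisors and
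permutohedral varieties was found earlier by Buchstaber and Veselov \cite{BV}.

The paper is arranged as follows. Section 2 recalls the theorem of \cite{CN}. The
new generators are defined in section 3. In section 4 we construct dual bases of
the Losev--Manin algebra, and in section 5 we find generators of a two-sided
quotient of it. The degeneration is carried out in section 6. The resolution is
given in section 7, and linear bases and examples in section 8. Three appendices
contain an enumeration, the computation of a Gram matrix and the example in
dimension three.

\section{Affine ring}
For $\tau$ in the Siegel upper half space $\mathbb H_g$ we put
$J=\C^g/(\Z^g+\tau\Z^g)$ and
\[
\theta(z)=\sum_{m\in\Z^g}x_m,\qquad x_m=\exp(\pi i\,{}^tm\tau m+2\pi i\,{}^tmz).
\]
Let $A_n\subset A$ be the space of functions with poles of order at most $n$ on
$\Theta=(\theta=0)$, and $\gr A=\bigoplus A_n/A_{n-1}$. Then $\theta^nA_n$ is the
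space of theta functions of order $n$. We write
$\zeta_{i_1\dots i_k}=\partial_{i_1}\cdots\partial_{i_k}\log\theta$. For
$I=(i_1,\dots,i_r)$ and $K=(k_1,\dots,k_r)$ let $(I;K)=\det(\zeta_{i_ak_b})$. This
minor belongs to $A_{r+1}$, because
\begin{equation}\label{bordered}
\theta^{r+1}(I;K)=\det\begin{pmatrix}\theta&\partial_{k_b}\theta\\
\partial_{i_a}\theta&\partial_{i_a}\partial_{k_b}\theta\end{pmatrix}.
\end{equation}
For $n\ge2$ we set
\[
N_n=A_{n-1}+\sum_{i=1}^g\partial_iA_{n-1}+\sum_{|I|=|K|=n-1}\C\,(I;K),
\qquad U_n=A_n/N_n,\qquad U=\bigoplus_{n\ge2}U_n .
\]
Let $V$ be the vector space with basis $\alpha_1,\dots,\alpha_g,\beta_1,\dots,\beta_g$,
and put $\omega=\sum\beta_i\wedge\alpha_i$ and
$W^k=\wedge^kV/(\omega\wedge\wedge^{k-2}V)$. The map
$d=\sum\partial_i\otimes\alpha_i\wedge$ makes $\cD\otimes W^\bullet$ a complex. The
following theorem collects Propositions 1--3, Theorem 1 and its corollary in
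\cite{CN}, together with the embedding of $W^g$ proved there.

\begin{theorem}[\cite{CN}]\label{cn}
Suppose that $\Theta$ is non-singular.

\noindent{\rm(i)} The number $d_n=\dim U_n$ depends only on $g$ and $n$. It is zero
for $n\ge g+2$, and $\sum d_n=g!-c_g$.

\noindent{\rm(ii)} For each $n$ choose functions in $A_n$ representing a basis of
$U_n$. Let $ev$ be the $\cD$-linear map which sends each of these basis vectors to
its representative, and sends $\beta_I\wedge\alpha_K\in W^g$ to the coefficient of
$dz_1\wedge\dots\wedge dz_g$ in $d\zeta_I\wedge dz_K$. Then
\begin{equation}\label{resolution}
0\lar\cD\stackrel{d}{\lar}\cD\otimes W^1\stackrel{d}{\lar}\cdots\stackrel{d}{\lar}
\cD\otimes W^{g-1}\stackrel{(d,0)}{\lar}\cD\otimes(W^g\oplus U)
\stackrel{ev}{\lar}A\lar0
\end{equation}
is exact. It remains exact with $\gr A$ in place of $A$, where a minor of size
$r\ge1$ has degree $r+1$ and $U_n$ has degree $n$.
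\end{theorem}

\section{Permutations and Hirota derivatives}
By a permutation we mean an ordering of a finite set of positive integers, called
its support. A non-empty permutation is always written as $\pi=\pi'm\pi''$ with $m$
its largest entry. We define an involution by $\emptyset^\vee=\emptyset$ and
\[
(\pi'm\pi'')^\vee=
\begin{cases}
(\pi'')^\vee\,m\,(\pi')^\vee&\text{if exactly one of $\pi',\pi''$ is empty},\\
(\pi')^\vee\,m\,(\pi'')^\vee&\text{otherwise}.
\end{cases}
\]

We need three sets of permutations. The set $\cT$ consists of $\emptyset$ and all
$\delta'm\pi$ with $\delta'\in\cT$ and $\pi\ne\emptyset$. These are the derangements
written in cycle notation, each cycle beginning with its maximum. On $\cT$ we have
the involution given by $\emptyset^*=\emptyset$ and
$(\delta'm\pi)^*=(\delta')^*m\pi^\vee$.

The set $\cE\subset\cT$ consists of the permutations $e=k_1i_1\cdots k_ri_r$, $r\ge0$,
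with $i_1<\dots<i_r$, $k_1<\dots<k_r$ and $i_a<k_a$. There are $c_r$ of them on a
given support of size $2r$. We put $\lambda(e)=i_r$ and $\lambda(\emptyset)=0$.

The set $\cU\subset\cT$ is defined by induction. It does not contain $\emptyset$. An
element $\delta'm\pi$ of $\cT$ belongs to $\cU$ if and only if one of the following
holds:
\begin{itemize}
\item[(a)] $\delta'\ne\emptyset$ and $\pi\in\cT$;
\item[(b)] $\delta'=\emptyset$, $\pi\in\cT$ and $\pi^*\notin\cU$;
\item[(c)] $\delta'\in\cU$ and $\pi$ is increasing;
\item[(d)] $\delta'\in\cE$, $\pi$ is increasing and all its entries are less than
$\lambda(\delta')$.
\end{itemize}
A subscript $S$ indicates the elements with support $S$. For example $\cU_S$ is empty
for $|S|\le2$, $\cU_{\{1,2,3\}}=\{321\}$ and $\cU_{\{1,2,3,4\}}=\{4321,3241\}$. Our
index set is
\[
\Lambda_g=\{(\delta,T)\mid \delta\in\cU_S,\ \ S,T\subset\{1,\dots,g\},\ \ S\cap T=\emptyset\}.
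\]

\begin{lemma}\label{count}
Let $|S|=s$, $u_s=|\cU_S|$, $e_s=|\cE_S|$ and
$t_s=\sum_{F\subset S}|\cT_F|\,|\cT_{S\setminus F}|$. Then
\[
u_{s+1}=t_s-2u_s-e_s,\qquad |\Lambda_g|=g!-c_g .
\]
\end{lemma}

The proof is in Appendix A.

To a permutation $\pi$ we attach an integer $k=k(\pi)$ and, to each entry $i$, an
arc $(a_i,b_i)$ with $0\le a_i<b_i\le k$. Put $k(\emptyset)=0$. For $\pi=\pi'm\pi''$
the rule is as follows, where reflection means $(a,b)\mapsto(k-b,k-a)$.
\begin{itemize}
\item If $\pi''\ne\emptyset$, then $k=k(\pi')+k(\pi'')$. The arcs of $\pi'$ are kept,
those of $\pi''$ are reflected, and $m$ receives $(k(\pi'),k)$.
\item If $\pi''=\emptyset$, then $k=k(\pi')+1$. The arcs of $\pi'$ are reflected, and
$m$ receives $(0,1)$.
\end{itemize}
Let $(\delta,T)\in\Lambda_g$, $\delta\in\cU_S$. We give the $j$-th smallest element
of $T$ the arc $(k(\delta)+j-1,k(\delta)+j)$ and put $n=n(\delta,T)=k(\delta)+|T|+1$.
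Then $2\le n\le g+1$, and by induction each of $(0,1),\dots,(n-2,n-1)$ occurs among
the arcs. Define
\begin{equation}\label{f}
f_{\delta,T}=\theta(z)^{-n}\prod_{i\in S\cup T}D_i^{a_ib_i}\bigl(D_i^{a_ib_i}+1\bigr)\,
\theta(z^{(0)})\cdots\theta(z^{(n-1)})\Big|_{z^{(0)}=\dots=z^{(n-1)}=z}.
\end{equation}
This expression does not change if $\theta$ is multiplied by the exponential of an
affine function. Hence $f_{\delta,T}\in A_n$, and it is a polynomial with integer
coefficients in the $\zeta_{i_1\dots i_k}$, $k\ge2$.

\section{The algebra of Losev and Manin}
For a finite set $S$ of positive integers let $L_S$ be the vector space spanned by
the non-commutative monomials $C_{B_1}\cdots C_{B_k}$, where
$S=B_1\sqcup\dots\sqcup B_k$ and $B_j\neq\emptyset$, subject to the relations
\begin{equation}\label{LM}
\sum_{B=B'\sqcup B'',\ i\in B',\ j\in B''}u\,[C_{B'},C_{B''}]\,u'=0 .
\end{equation}
Here $u,u'$ are monomials, and $B$ and $i\ne j\in B$ are fixed. We call $k$ the
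length. Put $L_\emptyset=\C$, $L=\bigoplus L_S$ and $L_+=\bigoplus_{S\ne\emptyset}L_S$.
Elements with disjoint supports are multiplied by juxtaposition, and only such
products are used. By (\ref{LM}) the $C_i$ commute, and $[C_i,C_{jk}]$ is symmetric
in $i,j,k$. We write $C^T=\prod_{i\in T}C_i$ and $\fa=\sum\C C_i$, and set
\[
L^\ell=L/\fa L,\qquad L^r=L/L\fa,\qquad P=L/[\fa,L],\qquad Y=L/(\fa L+L\fa)=P/P\fa .
\]
Let $x\mapsto\overline x$ be the reversal of monomials. For $m\notin S$ let
$\nabla_m:L_S\to L_{S\cup m}$ be the derivation given by $C_B\mapsto C_{B\cup m}$.

We use the following standard facts \cite{LM,FS}. For $S\ne\emptyset$ the space $L_S$
is the cohomology of the permutohedral variety $X_S$, a smooth projective toric
variety with torus $(\C^*)^S/\C^*$. The monomials are the classes of the orbit
closures, and reversal is induced by the inversion of the torus. The boundary
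divisors are $Z_F\simeq X_F\times X_{S\setminus F}$, $\emptyset\ne F\subsetneq S$, and
juxtaposition is the push forward from $Z_F$. Two distinct divisors $Z_F,Z_G$ meet
only if $F,G$ are nested, and then they meet transversally. The forgetful map
$p:X_{S\cup m}\to X_S$ is a flat family of chains of projective lines with disjoint
sections $Z_{\{m\}}$ and $Z_S$, and $p^*=\nabla_m$.

The cup product is denoted by a dot. The classes
$\psi=\sum_{F\not\ni i}Z_F$ and $\psi'=\sum_{F\ni i}Z_F$ do not depend on $i\in S$,
by (\ref{LM}), and they are exchanged by reversal. Choosing $i$ suitably we find, for
$x,y\in L_+$,
\begin{equation}\label{psi}
\psi\cdot(xy)=(\psi\cdot x)y,\quad \psi'\cdot(xy)=x(\psi'\cdot y),\quad
\psi=p^*\psi+Z_{\{m\}},\quad \psi'=p^*\psi'+Z_S .
\end{equation}
In particular $\psi$ kills $\fa L$ and $\psi'$ kills $L\fa$. We therefore have
symmetric bilinear forms
\[
\langle x,y\rangle=\int x\cdot y,\quad (x,y)_\ell=-\int\psi\cdot x\cdot y,\quad
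(x,y)_r=-\int\psi'\cdot x\cdot y,\quad (x,y)_Y=\int\psi\cdot\psi'\cdot x\cdot y
\]
on $L_S$, $L^\ell_S$, $L^r_S$ and $Y_S$ respectively. We put
$(1,1)_\ell=(1,1)_r=1$. The space
\[
E_S=\bigoplus_{F\subset S}L^\ell_F\otimes L^r_{S\setminus F}
\]
carries the orthogonal sum $(\ ,\ )_E$ of the tensor product forms.

Parts (i) and (ii) of the next lemma are a form of the decomposition in
\cite[Theorem 1.1]{BHMPW} for the Boolean matroid.

\begin{lemma}\label{pairing}
Let $S\neq\emptyset$ and $m\notin S$. Consider $x=w\nabla_m(w')$ and
$\tilde x=\tilde w\nabla_m(\tilde w')$, where $w\in L_F$, $w'\in L_{S\setminus F}$,
$\tilde w\in L_G$, $\tilde w'\in L_{S\setminus G}$ and $F,G\subsetneq S$. We take
$w=1$ if $F=\emptyset$, and $\tilde w=1$ if $G=\emptyset$.

\noindent{\rm(i)} $L_{S\cup m}$ is spanned by $C_mL_S$ and the elements $x$.

\noindent{\rm(ii)} $\langle x,\tilde x\rangle=-\langle w,\tilde w\rangle\langle w',\tilde w'\rangle$
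if $F=G\ne\emptyset$, and it is zero otherwise. For $y,\tilde y\in L_S$ we have
$\langle C_my,C_m\tilde y\rangle=-\langle\psi\cdot y,\tilde y\rangle$. Moreover
$\langle C_my,x\rangle=\langle y,w'\rangle$ if $F=\emptyset$, and it is zero otherwise.

\noindent{\rm(iii)} $(x,\tilde x)_\ell=-(w,\tilde w)_\ell\langle w',\tilde w'\rangle$ if
$F=G$, and it is zero otherwise.

\noindent{\rm(iv)} $(x,\tilde x)_Y=-(w\otimes w'-ww'\otimes1,\
\tilde w\otimes\tilde w'-\tilde w\tilde w'\otimes1)_E$.
\end{lemma}

\begin{proof}
We have $uC_{B\cup m}u'=u\nabla_m(C_Bu')-uC_B\nabla_m(u')$ for $B\neq\emptyset$. Modulo
such monomials a factor $C_m$ can be moved to the left by (\ref{LM}). This gives (i).

Note that $p_*x=0$ and $x=p^*(ww')-(\nabla_mw)w'$. We claim that
\begin{equation}\label{push}
p_*(x\cdot\tilde x)=
\begin{cases}-(w\cdot\tilde w)(w'\cdot\tilde w')&F=G\ne\emptyset,\\0&\text{otherwise}.\end{cases}
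\end{equation}
If $F$ or $G$ is empty this is the projection formula. Otherwise the same formula
gives $p_*(x\cdot\tilde x)=-p_*\bigl(((\nabla_mw)w')\cdot\tilde x\bigr)$. The two
factors are supported on $Z_{F\cup m}$ and $Z_G$, which are disjoint unless
$G\subset F$. By symmetry we may assume $F=G$. Then the two divisors meet
transversally in a copy of $X_F\times X_{S\setminus F}$, on which the classes carried
by them restrict to $w\otimes w'$ and $\tilde w\otimes\tilde w'$. This proves
(\ref{push}).

The restriction of $x$ to $Z_{\{m\}}$ is $w'$ if $F=\emptyset$ and zero otherwise. Its
restriction to $Z_S$ is $ww'$. The normal class of $Z_{\{m\}}\simeq X_S$ is $-\psi$ by
(\ref{psi}). Now (ii) follows. For (iii) and (iv) we use in addition
$\psi=p^*\psi+Z_{\{m\}}$ and
$\psi\cdot\psi'=p^*(\psi\cdot\psi')+Z_{\{m\}}\cdot p^*\psi'+Z_S\cdot p^*\psi$.
\end{proof}

For $\epsilon\in\{0,1\}$ define $b_\epsilon(\emptyset)=1$, $b_\epsilon(m)=C_m$ and
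\begin{align*}
b_\epsilon(\pi'm\pi'')&=b_\epsilon(\pi')\,\nabla_m\overline{b_\epsilon(\pi'')}
&&(\pi''\ne\emptyset),\\
b_\epsilon(\pi'm)&=C_m\overline{b_\epsilon(\pi')}
+\epsilon\,\nabla_m\bigl(\psi\cdot\overline{b_\epsilon(\pi')}\bigr)&&(\pi'\ne\emptyset).
\end{align*}
The element $b_\epsilon(\pi)$ is homogeneous of length $k(\pi)$. Comparing with the
rule for arcs we see that
\begin{equation}\label{arcs}
b_0(\pi)=\sum C_{B_1}\cdots C_{B_{k(\pi)}},
\end{equation}
summed over the ordered partitions of the support such that
$i\in B_{a_i+1}\cup\dots\cup B_{b_i}$ for all $i$. If $\pi$ is increasing with support
$T$, then $b_\epsilon(\pi)=C^T$ for both $\epsilon$, since $\psi$ kills the class of a
point.

\begin{lemma}\label{dual}
For each $\epsilon$ the $b_\epsilon(\delta)$, $\delta\in\cT_S$, form a basis of
$L^\ell_S$. For $\delta,\rho\in\cT_S$ the value $(b_0(\delta),b_1(\rho))_\ell$ is
$\pm1$ if $\rho=\delta^*$ and zero otherwise. In particular $(\ ,\ )_E$ is
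non-degenerate and $\dim E_S=t_{|S|}$.
\end{lemma}

\begin{proof}
By induction, Lemma \ref{pairing} (i) shows that the $b_\epsilon(\pi)$ span $L$ and
that those with $\pi\in\cT$ span $L^\ell$. By Lemma \ref{pairing} (ii) and induction,
$\langle b_0(\pi),b_1(\rho)\rangle$ is $\pm1$ if $\rho=\pi^\vee$ and zero otherwise.
Here the term containing $\psi$ makes $\langle b_0(\pi'm),b_1(\rho'm)\rangle$ vanish.
Lemma \ref{pairing} (iii) then gives the values of $(\ ,\ )_\ell$, and hence linear
independence. Reversal gives the same statements for $L^r$.
\end{proof}

\section{The space $Y$}
Let $\Alt_I$ denote the signed sum over the permutations of the entries of $I$. For
disjoint sequences $I=(i_1,\dots,i_r)$ and $K=(k_1,\dots,k_r)$ put
\[
M(I;K)=M(K;I)=\Alt_I\Alt_K(C_{i_1k_1}\cdots C_{i_rk_r}),\qquad M(\emptyset;\emptyset)=1.
\]
For $T$ disjoint from $I$ and $K$, let $M_T(I;K)$ be the sum obtained by inserting the
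factors $C_t$, $t\in T$, into each monomial in all positions and in all orders. These
elements will be the leading terms of the minors. The symbol $I\setminus i$ means
that the entry $i$ is omitted.

\begin{lemma}\label{det}
{\rm(i)} $M_T(I;K)=\frac{(r+|T|)!}{r!}M(I;K)C^T$ in $P$.

\noindent{\rm(ii)} $M(I;K)=r\sum_{a=1}^r(-1)^{r-a}M(I\setminus i_a;K\setminus k_r)C_{i_ak_r}$
in $P$ for $r\ge1$.

\noindent{\rm(iii)} If $|I|=|K|+1$, then $\sum_a(-1)^aM(I\setminus i_a;K)C_{i_a}=0$ in
$L^\ell$.
\end{lemma}

\begin{proof}
For $i,i'\in I$ the commutator $[C_i,C_{i'k}]$ is symmetric in $i,i'$. So under
$\Alt_I$ the factor $C_i$ commutes with all factors $C_{i'k}$ and $C_t$. Moving it to
the left end gives (iii). Let $u,u'$ be products of such factors and $B$ any block.
Under $\Alt_I$ we have in $P$
\begin{equation}\label{around}
uC_iC_Bu'=C_iuC_Bu'=uC_Bu'C_i=uC_BC_iu'.
\end{equation}
Since $[C_t,C_{ik}]=[C_i,C_{tk}]$, this shows that $C_t$ may be moved past $C_{ik}$,
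which proves (i). Next, with $m=k_r$, relation (\ref{LM}) for the pair $i,k$ reads
\[
[C_{im},C_{i'k}]+[C_i,C_{i'km}]+[C_{ii'},C_{km}]+[C_{ii'm},C_k]=0 .
\]
Insert it between $u$ and $u'$ and apply $\Alt_I$. The last two terms vanish by
symmetry and the second by (\ref{around}). Thus $C_{im}$ may be moved to the right
end, which proves (ii).
\end{proof}

Let $\Delta$ be the span of all $M(I;K)$, and $\Delta_q$ the span of those in which all
entries of $I$ are at most $q$. For a set $\mathcal S$ of permutations,
$b_\epsilon(\mathcal S)$ denotes the span of the $b_\epsilon(\pi)$, $\pi\in\mathcal S$.

\begin{lemma}\label{gram}
Let $S\neq\emptyset$ and let $H\subset E_S$ be the kernel of the multiplication map
$E_S\to Y_S$. The restriction of $(\ ,\ )_E$ to $H^\perp$ has rank at least $|\cE_S|$.
\end{lemma}

The proof is in Appendix B.

\begin{prop}\label{Y}
For every $S$ and both values of $\epsilon$ the following hold in $Y_S$.

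\noindent{\rm(i)} $Y_S=b_\epsilon(\cU_S)+b_\epsilon(\cE_S)$.

\noindent{\rm(ii)} $b_\epsilon(e)\in\Delta_{\lambda(e)}+b_\epsilon(\cU_S)$ for
$e\in\cE_S$.

\noindent{\rm(iii)} The $b_\epsilon(\delta)$, $\delta\in\cU_S$, are linearly independent
modulo the radical of $(\ ,\ )_Y$.
\end{prop}

\begin{proof}
The cases $|S|\le1$ are trivial. Assume the proposition, for both $\epsilon$, for all
subsets of a non-empty set $S$, and let $m>\max S$. We prove it for $S\cup m$. Fix
$\epsilon$ and write $b=b_\epsilon$.

\medskip\noindent
{\it Consequences of the hypothesis.} We work in $L^\ell$ with supports contained in
$S$. Let $N$ be the span of the $b(\delta)C^T$, $\delta\in\cU$. By (i) and induction on
the support, $L^\ell$ is spanned by $N$ and the $b(e)C^T$, $e\in\cE$. The support of
$b(e)C^T$ has size twice its length only if $T=\emptyset$. So a homogeneous element of
$L^\ell\fa$ whose support has size twice its length belongs to $N$. Hence (i) and (ii)
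lift to $L^\ell$ in the form
\begin{equation}\label{lift}
\Delta\subset b(\cE)+N,\qquad b(e)\in\Delta_{\lambda(e)}+N .
\end{equation}
Together with Lemma \ref{det} (iii) this gives
\begin{equation}\label{lower}
b(e)C_i\in\sum_{j<i}b(\cE)C_j+N\qquad\text{for } i>\lambda(e).
\end{equation}

\medskip\noindent
{\it Proof of} (i). By Lemma \ref{pairing} (i), $Y_{S\cup m}$ is spanned by the classes
of $w\nabla_m(w')$, and such a class depends only on the image of $w$ in $L^\ell$.

Let $Y'$ be the span of the classes with $w'\in L\fa$. Since
$w\nabla_m(w''C_i)=ww''C_{im}$ in $Y$, the space $Y'$ is spanned by
\[
b(\delta)\nabla_m(C^T)=b(\delta)C^{T\setminus i}C_{im},
\qquad \delta\in\cU\cup\cE,\quad T\ne\emptyset,
\]
where $i$ is any element of $T$. Suppose that $\delta\in\cE$, $|T|\ge2$ and
$\max T>\lambda(\delta)$. Choose $i\ne\max T$ and apply (\ref{lower}) to
$b(\delta)C_{\max T}$. The resulting terms have either $\delta\in\cU$ or a smaller sum
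of the elements of $T$. Repeating this, we see that $Y'$ is spanned by
$b(\cE_{S\cup m})$ and the elements of types (c) and (d).

Modulo $Y'$ the class of $w\nabla_m(w')$ depends only on the image of $w'$ in $L^r$. By
Lemma \ref{dual} the classes with $w\in L_+$ are spanned modulo $Y'$ by the elements of
type (a). Let $Y''$ be the sum of $Y'$ and their span.

It remains to treat $\nabla_m(w')$ with $w'\in L^r_S$. Taking $i=m$ in the definition
of $\psi$ on $X_{S\cup m}$ we get
\[
\nabla_m(\psi\cdot y)=\sum_{\emptyset\ne F\subsetneq S}Z_F\cdot p^*y+yC_m-C_my .
\]
By the K\"unneth formula $Z_F\cdot p^*y$ is a sum of elements $w\nabla_m(w')$ with
$w\in L_F$. Thus $\nabla_m(\psi\cdot y)\in Y''$. After reversal it is therefore enough
to show that $L^\ell_S$ is spanned by $\psi'\cdot L^\ell_S$ and the $b(\pi)$ with
$\pi\in\cT_S$, $\pi^*\notin\cU$, since the latter give the elements of type (b). Let
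$x\in L^\ell_S$ be orthogonal to all of these. By Lemma \ref{dual},
$x\in b_{1-\epsilon}(\cU_S)$. Moreover $(x,y)_Y=-(x,\psi'\cdot y)_\ell=0$ for all $y$.
So $x=0$ by (iii) for $S$ and $1-\epsilon$. This proves (i).

\medskip\noindent
{\it Proof of} (ii). We calculate in $Y_{S\cup m}/b(\cU_{S\cup m})$ and use induction
on $i=\lambda(e)$. Here $NC_{jm}=0$ by (c). For $e''\in\cE$ the element $b(e'')C_{jm}$
is either of type (d), or equal to $b(\tilde e)$ with $\tilde e\in\cE$ and
$\lambda(\tilde e)=j$. So (\ref{lift}) and the induction on $i$ give
$\Delta C_{jm}\subset\Delta_j$ for $j<i$.

Now write $e=e'mi$. Then $\lambda(e')<i$, and $b(e)=b(e')C_{im}\in\Delta_{i-1}C_{im}$ by
(\ref{lift}). Lemma \ref{det} (ii) gives
$\Delta_{i-1}C_{im}\subset\Delta_i+\sum_{j<i}\Delta C_{jm}=\Delta_i$, as required.

\medskip\noindent
{\it Proof of} (iii). Let $M(I;K)$ have support $S\cup m$. We may assume $m=k_r$. By
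Lemma \ref{det} (ii) it equals $\sum_aw_a\nabla_m(C_{i_a})$ in $Y$, where
$\sum_aw_aC_{i_a}=0$ in $L^\ell$ by Lemma \ref{det} (iii). As $C_{i_a}=0$ in $L^r$,
Lemma \ref{pairing} (iv) shows that $M(I;K)$ lies in the radical. By (i) and (ii),
$b(\cU_{S\cup m})$ spans $Y_{S\cup m}$ modulo the radical. So it suffices to prove that
the form on $Y_{S\cup m}$ has rank at least $u_{s+1}$, where $s=|S|$.

The elements $w\otimes w'-ww'\otimes1$ span the space $H$ of Lemma \ref{gram}. Indeed
the quotient of $E_S$ by them is spanned by the $w\otimes1$, and there
$wC_i\otimes1=w\otimes C_i=0$. By Lemma \ref{pairing} (iv) the rank in question is the
rank of $(\ ,\ )_E$ on $H$. The restrictions to $H$ and to $H^\perp$ have the same
radical $H\cap H^\perp$, and $\dim H^\perp=\dim Y_S\le u_s+e_s$. Hence, by Lemmas
\ref{gram} and \ref{count},
\[
\rank H=\dim E_S-2\dim Y_S+\rank H^\perp\ \ge\ t_s-2(u_s+e_s)+e_s=u_{s+1}. \qedhere
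\]
\end{proof}

\begin{cor}\label{P}
$P$ is spanned by the $b_0(\delta)C^T$, $\delta\in\cU$, and the $M_T(I;K)$.
\end{cor}

\begin{proof}
By Proposition \ref{Y}, $P/P\fa=b_0(\cU)+\Delta$. Use induction on the support and
Lemma \ref{det} (i).
\end{proof}

\section{Degeneration of theta functions}
Put $y_{ij}=-\im\tau_{ij}$ for $1\le i<j\le g$ and $y_{0j}=\sum_k\im\tau_{jk}$. With the
convention $m_0=0$ we have
\begin{equation}\label{quadratic}
{}^tm(\im\tau)m=\sum_{0\le i<j\le g}y_{ij}(m_i-m_j)^2 .
\end{equation}

\begin{prop}\label{span}
There is a constant $y(g)>0$ such that, if all $y_{ij}\ge y(g)$, then
\begin{equation}\label{spanning}
A_n=N_n+\sum_{n(\delta,T)=n}\C f_{\delta,T}\qquad\text{for } 2\le n\le g+2 .
\end{equation}
\end{prop}

We first describe the limit as $\min y_{ij}\to\infty$. A multiset
$\mu=\{m^0,\dots,m^{n-1}\}$ in $\Z^g$ is called small if all its differences lie in
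$\pm\{0,1\}^g$. It is then totally ordered componentwise, and its distinct elements
are affinely independent. For $h\in\Z^g$ there is exactly one small multiset with $n$
elements and sum $h$, namely $m^a_i=\lfloor(h_i+a)/n\rfloor$. Let $[\mu]$ be the class
of $\mu$ modulo translations, and $R_n$ the vector space with these $n^g$ classes as a
basis. The functions
\[
\vartheta_\mu=\sum_{l\in\Z^g}\prod_{m\in\mu}x_{m+l}
\]
are non-zero multiples of the standard theta functions of order $n$. We identify
$\theta^nA_n$ with $R_n$ by $\vartheta_\mu\mapsto[\mu]$.

Integers with a given sum have the least sum of squares exactly when they differ by
at most one. So, among the multisets with sum $h$, the small one minimizes
$\sum_a(m^a_i-m^a_j)^2$ for all $0\le i<j\le g$ at once, and no other one does. By
(\ref{quadratic}) and dominated convergence we obtain the following rule. In a theta
function given as a sum of products $x_{m^0}\cdots x_{m^{n-1}}$, with coefficients of
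polynomial growth independent of $\tau$, only the small multisets contribute to the
limit in $R_n$. The convergence is uniform in $\operatorname{Re}\tau$.

\begin{proof}[Proof of Proposition \ref{span}]
After multiplication by $\theta^n$, the right hand side of (\ref{spanning}) is spanned
by finitely many vectors of $R_n$. They are $\theta\vartheta_\mu$ and
$\theta\partial_i\vartheta_\mu-(n-1)\vartheta_\mu\partial_i\theta$ with $|\mu|=n-1$,
together with $\theta^n(I;K)$ and $\theta^nf_{\delta,T}$. It suffices to show that
their limits span $R_n$.

The limits of the first two kinds span the space of the vectors
\begin{equation}\label{linear}
\sum_{m:\ \mu\cup\{m\}\text{ small}}\varphi(m)\,[\mu\cup\{m\}],\qquad |\mu|=n-1,
\end{equation}
where $\varphi$ is an affine function on $\Z^g$. Let $\bar R_n$ be the quotient by this
space. For $m'\in\mu$ take $\varphi$ equal to $1$ at $m'$ and to $0$ at the other points
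of $\mu$. Then (\ref{linear}) expresses $[\mu\cup\{m'\}]$ by multisets with more distinct
points. So $\bar R_n$ is spanned by the classes without repetition. These are
\[
[\{0,\ 1_{B_1},\ 1_{B_1\cup B_2},\ \dots,\ 1_{B_1\cup\dots\cup B_{n-1}}\}],
\]
where the $B_j$ are disjoint non-empty subsets of $\{1,\dots,g\}$ and $1_B$ is the
indicator vector. We denote this class by $C_{B_1}\cdots C_{B_{n-1}}$. Let
$G^s\subset\bar R_n$ be spanned by the monomials whose support has at least $s$
elements.

Let $\mu$ correspond to a monomial $w$ of length $n-2$ with support $S$. A new point $m$
in (\ref{linear}) either splits a block of $w$ into two, or is $1_{S\cup B}$ or $-1_B$
with $B\cap S=\emptyset$. In the last two cases it gives $wC_B$ and $C_Bw$. If $i,j$ lie
in one block of $w$, the choice $\varphi=m_i-m_j$ gives exactly the relation
(\ref{LM}). If $i\notin S$, the choice $\varphi=m_i$ gives $wC_i-C_iw\in G^{|S|+2}$.
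Therefore $G^s/G^{s+1}$ is a quotient of the part of length $n-1$ of
$\bigoplus_{|S|=s}P_S$. By Corollary \ref{P} it is enough to obtain $M_T(I;K)$ and
$b_0(\delta)C^T$ as the terms of smallest support of the remaining vectors.

By (\ref{bordered}) and the Cauchy--Binet formula, the limit of $\theta^n(I';K')$ is a
non-zero constant times
\[
\sum\det\bigl(1_{B_j}(i)\bigr)_{i\in I'}\,\det\bigl(1_{B_j}(k)\bigr)_{k\in K'}\;
C_{B_1}\cdots C_{B_{n-1}} .
\]
A term is non-zero only if each block contains exactly one element of $I'$ and one of
$K'$. For $I'=(I,T)$ and $K'=(K,T)$ the part of smallest support is thus $M_T(I;K)$.

Finally, replace the factor $D_i^{a_ib_i}+1$ in (\ref{f}) by $D_i^{a_ib_i}+2\pi i\,c$,
with a parameter $c$. Up to a power of $2\pi i$, the limit is the sum of
\[
\prod_{j}\xi_j(\xi_j+c)\ [\{m^0,\dots,m^{n-1}\}],\qquad
\xi_j=m^{b_j}_j-m^{a_j}_j\in\{0,\pm1\},
\]
over the small ordered $n$-tuples modulo translation. Let $c=1$. Then a term is
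non-zero only if all $\xi_j=1$. Since every $(a-1,a)$ is an arc, this forces
$m^0<m^1<\dots<m^{n-1}$. The tuple is therefore a monomial
$C_{B_1}\cdots C_{B_{n-1}}$, and $\xi_j=1$ means
$j\in B_{a_j+1}\cup\dots\cup B_{b_j}$. By (\ref{arcs}) the part of smallest support is a
power of $2$ times $b_0(\delta)C^T$.

So the limit vectors span $R_n$ for $c=1$. Up to non-zero constant factors their
coordinates lie in $\mathbb Q[c]$. Hence they span $R_n$ for every transcendental $c$.
In particular they do so for $c=1/(2\pi i)$, which gives $f_{\delta,T}$.
\end{proof}

\section{Explicit free resolution}
Let $\Sigma_g\subset\mathbb H_g$ be the set of $\tau$ for which (\ref{spanning}) fails.
It is the locus where one of finitely many holomorphic matrices is not surjective. By
Proposition \ref{span} it is a proper closed analytic subset, and it does not meet the
region where all $y_{ij}\ge y(g)$.

\begin{theorem}\label{main}
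Let $g\ge2$ and $\tau\notin\Sigma_g$. Then $\Theta$ is non-singular, and for every $n$
the functions $f_{\delta,T}$ with $(\delta,T)\in\Lambda_g$, $n(\delta,T)=n$, represent a
basis of $U_n$. Consequently
\[
0\lar\cD\lar\cD\otimes W^1\lar\cdots\lar\cD\otimes W^{g-1}\lar
(\cD\otimes W^g)\oplus\cD^{\Lambda_g}\stackrel{ev}{\lar}A\lar0
\]
is exact, where $ev$ sends $W^g$ to the minors and the basis vector $(\delta,T)$ to
$f_{\delta,T}$. The same complex is a minimal graded free resolution of $\gr A$.
\end{theorem}

\begin{proof}
For $n=g+2$ there are no minors and no $f_{\delta,T}$ in (\ref{spanning}). So every
theta function of order $g+2$ vanishes at the common zeros of $\theta$ and the
$\partial_i\theta$. Since $|(g+2)\Theta|$ has no base points, $\Theta$ is non-singular,
and Theorem \ref{cn} applies. By (\ref{spanning}) the $f_{\delta,T}$ span $U$. Their
number is $g!-c_g=\dim U$ by Lemma \ref{count}, so they form a basis. Exactness
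follows from Theorem \ref{cn} (ii). The graded resolution is minimal because the
entries of $d$ are linear forms in the $\partial_i$.
\end{proof}

\noindent
{\bf Remark} The set $\Sigma_3$ contains period matrices with non-singular $\Theta$;
see Appendix C. We do not know whether the functions (\ref{f}), formed with general
linear coordinates on $\C^g$, give a basis of $U$ for every non-singular $\Theta$.

\medskip
We now cover all non-singular theta divisors. For a multi-index $\gamma$ define
$G_{n,\gamma}\in A_n$ by
\[
G_n(y)=\frac{\theta(z+y)^{n-1}\theta(z-(n-1)y)}{\theta(z)^n}
=\exp\Bigl(\sum_{|\gamma|\ge2}\bigl(n-1+(1-n)^{|\gamma|}\bigr)
\frac{y^\gamma}{\gamma!}\partial^\gamma\log\theta\Bigr)
=\sum_\gamma G_{n,\gamma}\,y^\gamma .
\]
Let $\nu=(2,3,5,\dots)$ be the vector of the first $g$ primes. For $v\in\C^g$ put
\[
h_{n,k}=\sum_{|\gamma|\le gn(n-1)}\nu^{k\gamma}\,v^\gamma\,G_{n,\gamma}.
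\]

\begin{theorem}\label{all}
Let $\Theta$ be non-singular. For all $v$ outside an algebraic hypersurface of $\C^g$,
which may depend on $\tau$, and for every $n$, the functions
$h_{n,1},\dots,h_{n,d_n}$ represent a basis of $U_n$. With these generators
{\rm(\ref{resolution})} is exact, for $A$ and for $\gr A$.
\end{theorem}

\begin{proof}
The theta group acts irreducibly on $\theta^nA_n$ \cite{M1}. An element lying over an
$n$-torsion point $a$ sends $\theta^nG_n(y)$ to a multiple of $\theta^nG_n(y+a)$, as one
sees by comparing divisors. Hence the $G_n(y)$, $y\in\C^g$, span $A_n$.

Let $\phi\ne0$ be a linear form on $A_n$. Then $y\mapsto\phi(G_n(y))$ is a non-zero
theta function of order $(n-1)+(n-1)^2=n(n-1)$. By Ein and Lazarsfeld \cite{EL}, a
divisor in $|k\Theta|$ has multiplicity at most $kg$ at every point. So the Taylor
polynomial of $\phi(G_n(y))$ of degree $gn(n-1)$ is not zero.

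We can thus choose a basis $\phi_1,\dots,\phi_{d_n}$ of $U_n^*$ whose Taylor polynomials
have distinct lexicographic leading terms $y^{\gamma_1},\dots,y^{\gamma_{d_n}}$. The
coefficient of $v^{\gamma_1+\dots+\gamma_{d_n}}$ in $\det(\phi_j(h_{n,k}))$ is
$\det\bigl((\nu^{\gamma_j})^k\bigr)$. It is not zero, because the $\nu^{\gamma_j}$ are
distinct positive integers. Only $n\le g+1$ occur, and Theorem \ref{cn} (ii) finishes
the proof.
\end{proof}

\section{Linear bases}

\begin{cor}\label{basis}
Let $\tau\notin\Sigma_g$ and $n\ge0$. The following functions form a basis of $A_n$:
\begin{itemize}
\item the constant $1$;
\item $\partial^\gamma(I;K)$, where $I,K$ are strictly increasing sequences of length
$r\ge1$ with $i_a\le k_a$ for all $a$, $\gamma_j=0$ for $j>i_r$, and $r+1+|\gamma|\le n$;
\item $\partial^\gamma f_{\delta,T}$, where $(\delta,T)\in\Lambda_g$ and
$n(\delta,T)+|\gamma|\le n$.
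\end{itemize}
For every non-singular $\Theta$ the same holds with the functions of Theorem \ref{all}
in place of the $f_{\delta,T}$.
\end{cor}

\begin{proof}
The complex $\cD\otimes W^\bullet$ is the direct sum of the subcomplexes
$\cD\otimes W^\bullet_r$ of degree $r$ in the $\beta_i$. Hence
$\gr A=\C\oplus\bigoplus_{r\ge1}\mathcal M_r\oplus(\cD\otimes U)$, where $\mathcal M_r$ is
generated by the minors of size $r$ and is resolved by $\cD\otimes W_r^\bullet$. We have
to show that the listed derivatives of minors form a basis of $\mathcal M_r$.

Every minor of a symmetric matrix is a linear combination of the minors of the same
size with $i_a\le k_a$ \cite{DP}. Since $d\zeta_K$ is closed, for $j>i_r$ the function
$\partial_j(I;K)$ is a combination of derivatives of minors by
$\partial_{i_1},\dots,\partial_{i_r}$. Induction on $\sum j\gamma_j$ shows that the listed
elements span $\mathcal M_r$.

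It remains to count them. Multiplication by $\omega$ is injective on $\wedge^kV$ for
$k<g$, so
\[
\dim W^{g-j}_r=\binom gr\binom g{r+j}-\binom g{r-1}\binom g{r+j+1}.
\]
By the Jacobi--Trudi formula this is the number of semistandard tableaux with two
columns $I,K$ of lengths $r+j$ and $r$. Let $\chi_j=\sum t^{|\gamma|+j}$, summed over
these tableaux and the $\gamma$ with $\gamma_i=0$ for $i>\max I$. If $\gamma$ violates
this condition, remove its largest index once and append that index to $I$. This
bijection gives $t^j(1-t)^{-g}\dim W_r^{g-j}=\chi_j+\chi_{j+1}$. Taking the alternating
sum, we find that the character of $\mathcal M_r$ is $t^{r+1}\chi_0$, as required.
\end{proof}

For $g=2,3$ the derivatives of minors in this corollary are those chosen in
\cite{CN}. In the examples $[B_1|\cdots|B_k]$ denotes the function (\ref{f}) in which
the elements of $B_j$ have the arc $(j-1,j)$.

\medskip\noindent
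{\bf Example} $g=3$. The only element of $\Lambda_3$ is $(321,\emptyset)$. In terms of
the usual bilinear Hirota derivatives $D_i$ the generator is
\[
[123]=\theta^{-2}\bigl(D_1^2D_2^2D_3^2+D_1D_2D_3(D_1+D_2+D_3)\bigr)\,\theta\cdot\theta .
\]

\noindent
{\bf Example} $g=4$. The ten generators are
\begin{align*}
U_2:&\quad[123],\ [124],\ [134],\ [234],\ [1234],\\
U_3:&\quad[123|4],\ [124|3],\ [134|2],\ [234|1],\ [23|14].
\end{align*}
The minors of sizes $1$ and $2$ span spaces of dimensions $10$ and $20$. The totals $15$
and $25$ agree with the table in \cite[\S4]{CN}.

\medskip\noindent
{\bf Example} $g=5$. The pairs $(\delta,T)$ in which $\delta$ has $3$, $4$ and $5$
entries contribute $(10,20,10)$, $(5,10,5)$ and $(1,16,1)$ generators to
$(U_2,U_3,U_4)$. Adding $(15,50,50)$ for the minors gives $(31,96,66)$, again as in
\cite{CN}.

\appendix
\section{Proof of Lemma \ref{count}}
Let $u(x)$, $E(x)$ and $Q(x)=e^{-x}/(1-x)$ be the exponential generating functions of
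$\cU$, $\cE$ and $\cT$. Consider pairs $(e,T)$, where $e\in\cE$ and $T$ is a set disjoint
from its support. Call the pair standard if all elements of $T$ are less than
$\lambda(e)$. Let $R(x)$ be the exponential generating function of the standard pairs.

Send a non-standard pair $(e,T)$ on $\{1,\dots,s\}$ to $(e\,(s+1)\,i,\ T\setminus i)$,
where $i=\max T$. This is a bijection onto the standard pairs on $\{1,\dots,s+1\}$.
Hence $R'+R=e^xE$. We also have $Q'+Q=e^xQ^2$.

The cases (a)--(d) exclude each other. With $\Phi=e^xu+R-Q$ they give
\[
u'=(Q-1)^2+(Q-1-u)+(e^x-1)u+(R-E)=Q^2-2u-E+\Phi .
\]
The three identities imply $\Phi'=(e^x-1)\Phi$. As $\Phi(0)=0$, we get $\Phi=0$. Thus
$u'=Q^2-2u-E$, which is the first assertion.

The exponential generating function of $|\Lambda_g|$ is $e^{2x}u=(1-x)^{-1}-e^xR$. We
have $(e^xR)'=e^{2x}E$, and Touchard's identity
$c_{s+1}=\sum_r\binom s{2r}2^{s-2r}c_r$ gives $e^xR=\sum c_gx^g/g!$. This is the second
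assertion. \qed

\section{Proof of Lemma \ref{gram}}
For an unordered partition $\kappa$ of $S$ let $\phi_\kappa$ be the linear form on $L_S$
which is $1$ on the monomials whose blocks are those of $\kappa$ and $0$ on the others.
It is well defined because the relations (\ref{LM}) are sums of commutators. It is the
intersection number with the closure $X^\kappa$ of the subtorus whose coordinates are
constant on each block. Indeed $X^\kappa$ is the permutohedral variety of the set of
blocks. It meets exactly the orbits of the ordered partitions coarser than or equal to
$\kappa$, and it meets them transversally.

We may assume $|S|=2r$. Let $\kappa,\kappa'$ be perfect matchings of $S$, and
$c(\kappa,\kappa')$ the number of cycles in their union. The forms
$\phi_\kappa,\phi_{\kappa'}$ descend to $Y_S$. We use the same symbol for a non-degenerate
bilinear form and for its dual, and claim that
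\begin{equation}\label{loop}
(\phi_\kappa,\phi_{\kappa'})_\ell=(-1)^{c(\kappa,\kappa')}.
\end{equation}
Let $m=\max S$ and $S'=S\setminus m$. By Lemma \ref{pairing} (i), (iii) and Lemma
\ref{dual}, $L^\ell_S$ is the orthogonal sum of the spaces
$L^\ell_F\otimes L_{S'\setminus F}$, $F\subsetneq S'$, with the forms
$-(\ ,\ )_\ell\otimes\langle\ ,\ \rangle$. Both linear forms are non-zero on a summand
only if $F$ is a union of cycles. There $\phi_\kappa$ restricts to
$\phi_{\kappa|F}\otimes\phi_{\kappa_1}$, where $\kappa_1$ is the partition induced on
$S'\setminus F$, and similarly for $\kappa'$.

The number $\langle\phi_{\kappa_1},\phi_{\kappa'_1}\rangle$ is the intersection number of
$X^{\kappa_1}$ and $X^{\kappa_1'}$, which have complementary dimensions. General
translates of them do not meet in the boundary, by a dimension count in each orbit. If
$S\setminus F$ is a single cycle, the characters defining the two subtori are the edges
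of a path through $S'\setminus F$. They form a basis of the character lattice, and the
number is $1$. Otherwise these characters satisfy a relation coming from a cycle
which avoids $m$. General translates are then disjoint, and the number is $0$. So only
one summand contributes, and (\ref{loop}) follows by induction. By reversal it also
holds for $(\ ,\ )_r$.

Under $E_S\simeq E_S^*$ the space $H^\perp$ corresponds to $Y_S^*$. The pull back of
$\phi_\kappa$ to $E_S$ is $\sum_F\phi_{\kappa|F}\otimes\phi_{\kappa|S\setminus F}$, where
$F$ runs over the unions of pairs of $\kappa$. Each cycle can be put in $F$ or in its
complement, so (\ref{loop}) gives
\[
(\phi_\kappa,\phi_{\kappa'})_E=(-2)^{c(\kappa,\kappa')}.
\]
Restrict to the $c_r$ non-crossing matchings. The determinant of
$\bigl(x^{c(\kappa,\kappa')}\bigr)$ is then the meander determinant. It is a product of
Chebyshev polynomials whose zeros lie in the open interval $(-2,2)$ \cite{DGG}. Hence
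the rank is at least $c_r=|\cE_S|$. \qed

\section{The set $\Sigma_3$}
Let $g=3$, $q_{jk}=e^{2\pi i\tau_{jk}}$, $w_j=e^{2\pi iz_j}$ and $c=1/(2\pi i)$. Let the
diagonal entries of $\tau$ tend to $i\infty$. After the shift
$z_j\mapsto z_j-\tau_{jj}/2$, the function $\theta$ converges to
$\sum_{F\subset\{1,2,3\}}w^F\prod_{j<k\in F}q_{jk}$, locally uniformly in the other
entries of $\tau$.

A theta function of order two is determined by its eight Fourier coefficients at the
monomials $w^F$. Consider the determinant of these coefficients for $\theta^2$, the six
$\theta^2\zeta_{jk}$ and $\theta^2[123]$. Its zeros belong to $\Sigma_3$. The limit matrix
is triangular, and the limit determinant is a non-zero constant times
\[
\Bigl((1+3c^2)q_{12}q_{13}q_{23}+(1-c^2)(q_{12}+q_{13}+q_{23})\Bigr)\prod_{j<k}(q_{jk}-1).
\]
Choose $q_{12},q_{13}$ algebraically independent over $\mathbb Q(c)$, and choose $q_{23}$
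so that the first factor vanishes. Then $q_{23}$ is a non-constant fractional linear
function of $c^2$ over $\mathbb Q(q_{12},q_{13})$. So the three $q_{jk}$ are algebraically
independent over $\mathbb Q$.

Each even theta constant, divided by a suitable exponential of the diagonal entries,
converges to a non-zero Laurent polynomial in the $q_{jk}^{1/4}$ with algebraic
coefficients. None of these limits vanishes at the chosen point. By Hurwitz's theorem
there is a $\tau$, with large imaginary diagonal and with off-diagonal entries near the
chosen ones, at which the determinant vanishes and no even theta constant does. In
dimension three the latter condition means that $\Theta$ is non-singular. \qed

\end{document}
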